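# Compoint's theorem from one matrix identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compoint's theorem says that the algebraic relations among the solutions of a linear differential equation with reductive Galois group are generated by invariants. It is the theorem on which van der Put, Sanabria Malagón and Top base their construction of equations with finite Galois group. We prove it by writing down the required invariants in one formula. We also determine exactly when polynomial invariants suffice, and we give short independent proofs of those authors' results on scalar equations.

## 1. Statement and previous work

Let $k$ be a differential field whose field of constants $C$ is algebraically closed of characteristic zero, for example $k=C(z)$. Write $\mathrm{GL}_n=\mathrm{GL}_n(C)$. For $A\in M_n(k)$, put

$$X=(X_{ij}),\qquad D=\det X,\qquad R=k[X,1/D],\qquad X'=AX.$$

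The group $\mathrm{GL}_n$ acts on $R$ by $(gP)(X)=P(Xg)$. Let $I$ be a maximal differential ideal of $R$. Its stabilizer $G$, a closed subgroup of $\mathrm{GL}_n$, is the differential Galois group. Let $K$ be the fraction field of $R/I$, and let $F\in\mathrm{GL}_n(K)$ be the image of $X$. Thus $I=\{P\in R:P(F)=0\}$.

Since $K^G=k$ [PS, Theorem 1.27], every invariant $f\in R^G$ has an *evaluation* $f(F)\in k$. This fact is already needed to state the theorem.

We use reductivity of $G$ in its usual characteristic-zero form: in a finite-dimensional rational representation, every $G$-stable subspace has a $G$-stable complement. The group need not be connected.

**Theorem 1.** *Suppose that $G$ is reductive. Let $f_1,\dots,f_N$ generate the $C$-algebra $C[X]^G$, and put*

$$J=\bigl(f_1-f_1(F),\dots,f_N-f_N(F)\bigr)\subseteq R.$$

*(a) The ideal $I$ is generated by the elements $f-f(F)$ with $f\in C[X,1/D]^G$.*

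*(b) If $\det G$ is finite, in particular if $G\subseteq\mathrm{SL}_n$ or $G$ is finite, then $I=J$.*

*(c) In general, $I=J$ if and only if $G$ is Zariski closed in $M_n(C)$ or $G=\mathrm{GL}_n$.*

### Relation to the statement in [PST]

Theorem 4.1 of [PST] asserts $I=J$ for every reductive $G$. It omits Compoint's hypothesis on the determinant, and some hypothesis is necessary. For the system $y_1'=y_1,\ y_2'=y_2$ over $C(z)$ we may take

$$I=(X_{12},\,X_{21},\,X_{11}-X_{22}),\qquad R/I=C(z)[e^z,e^{-z}].$$

Then $G$ is the group of scalar matrices, $C[X]^G=C$, and $J=0\ne I$.

The omission does not affect the applications in [PST], which concern finite groups. Part (c) proves the printed statement in every case in which it is true. Part (a) is the form valid for all reductive groups.

### Previous proofs

Compoint [C] proved the theorem for reductive unimodular groups, and Beukers [B] simplified the proof. Beukers' argument is the simplest earlier proof I know. I compare with the detailed version written by Sanabria [S1], who extends it, up to taking a radical, to finite determinant groups and to difference equations. That proof has five steps.

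1. Place a relation in a finite-dimensional $\mathrm{GL}_n$-module, and split this module under $G$.
2. Classify the rational semi-invariants of $\mathrm{GL}_n$.
3. Construct a matrix of left translates of a basis, and prove that its determinant is a nonzero multiple of a power of $D$.
4. Expand this determinant in complementary minors, show that their products are invariant, and find one with nonzero evaluation.
5. Expand a second determinant to recover the relation.

The scalar form for finite groups appears in [S3, Theorem 2] and [PST, Corollary 4.2], and is used again in [KS]. Both [S3] and [PST] deduce it from the matrix theorem. To justify the passage to fewer variables, [PST] constructs an equivariant derivation and an equivariant retraction.

### What is new

The main contribution is the proof in §2. It keeps step 1 and replaces steps 2–5 by formula (1). It needs no minors, no nonvanishing argument, and no theory of quotients or torsors.

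The criterion (c), proved in §3, is new as far as I know. Section 4 proves the scalar form by interpolation, without the matrix theorem. For completeness, §5 reproves the results of [PST] on standard operators by a classical normalization. Sections 3–5 are not needed for Compoint's theorem.

I do not claim the statement of Lemma 2 as new. It also follows by faithfully flat descent, once one knows that $\mathrm{GL}_n\to\mathrm{GL}_n/G$ is a torsor over an affine base. Untwisting a representation by $\rho(X)^{-1}$ is the familiar device behind the tensor identity and the fundamental theorem of Hopf modules [Sw, Chapter IV]. None of these results is used below.

## 2. Proof of Compoint's theorem

**Lemma 2.** *If $G\subseteq\mathrm{GL}_n$ is reductive, then every $G$-stable ideal $I$ of $R$ is generated by $I^G$.*

*Proof.* Let $P\in I$, and let $V$ be the $C$-span of the translates $P(Xg)$ with $g\in\mathrm{GL}_n$. This is a finite-dimensional rational $\mathrm{GL}_n$-module, because it lies in a finite sum of modules $aD^{-r}C[X]_{\le d}$ with $a\in k$.

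Choose a basis $e_1,\dots,e_s$ of $V\cap I$ and a basis $e_{s+1},\dots,e_m$ of a $G$-stable complement. The row vector $e=(e_1,\dots,e_m)$ satisfies $e(Xg)=e(X)\rho(g)$ for a rational representation $\rho:\mathrm{GL}_n\to\mathrm{GL}_m$. In particular, $\rho(X)$ is an invertible matrix over $C[X,1/D]$, and $\rho(Xg)=\rho(X)\rho(g)$.

The projector $\pi=\operatorname{diag}(1,\dots,1,0,\dots,0)$ of rank $s$ commutes with $\rho(G)$. Put

$$\boxed{\,q(X)=e(X)\,\pi\,\rho(X)^{-1}.}\tag{1}$$

The entries of $q$ lie in $I$, since those of $e\pi=(e_1,\dots,e_s,0,\dots,0)$ do. They are invariant, since for $g\in G$

$$q(Xg)=e(X)\,\rho(g)\,\pi\,\rho(g)^{-1}\rho(X)^{-1}=q(X).$$

Finally, $e\pi=q\,\rho(X)$. So $e_1,\dots,e_s$, and hence $P$, lie in the ideal generated by the entries of $q$. ∎

*Proof of Theorem 1(a).* Expanding coefficients in a $C$-basis of $k$ gives

$$R^G=k\otimes_C C[X,1/D]^G,\qquad k[X]^G=k[f_1,\dots,f_N].$$

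So any $Q\in I^G$ can be written as $\sum a_jp_j$ with $a_j\in k$ and $p_j\in C[X,1/D]^G$. Since $Q(F)=0$, we have $Q=\sum a_j\bigl(p_j-p_j(F)\bigr)$. Now apply Lemma 2. ∎

*Proof of Theorem 1(b).* Clearly $J\subseteq I$. Since $k[X]^G=k[f_1,\dots,f_N]$, we have

$$Q\equiv Q(F)\pmod J\qquad\text{for all }Q\in k[X]^G.\tag{2}$$

Let $u=D^{|\det G|}$, which is invariant. If $Q\in I^G$, then $u^rQ\in k[X]^G$ for large $r$. Applying (2) to $u$ and to $u^rQ$ gives

$$u(F)^rQ\equiv u^rQ\equiv0\pmod J.$$

Since $u(F)\in k^*$, we get $Q\in J$. Lemma 2 now gives $I=J$. ∎

This completes the proof of Compoint's theorem.

**Example.** Take $k=C(z)$ and $F=\operatorname{diag}(e^z,e^{-z})$, so that $G=\{\operatorname{diag}(t,t^{-1})\}$. For the relation $P=X_{12}$, the space $V$ is spanned by the first row of $X$. Up to the order of the basis, (1) reads

$$q=(0,X_{12})X^{-1}=D^{-1}(-X_{12}X_{21},\;X_{11}X_{12}).$$

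Both entries are invariant relations, and $X_{12}=q_1X_{12}+q_2X_{22}$.

**Remark.** The proofs of (a) and (b) use only that $I$ is a proper $G$-stable ideal modulo which every invariant is congruent to an element of $k$. They therefore apply to the difference equations of [S1] as well. In both the differential and the difference case, the radical in the main theorem of [S1] can be dropped.

## 3. When polynomial invariants suffice

We prove Theorem 1(c). Put $B=C[X]^G$. This algebra is stable under the left translations $f(X)\mapsto f(hX)$ with $h\in\mathrm{GL}_n$. Consider the condition

$$B\text{ contains a nonzero polynomial }u\text{ divisible by }D.\tag{$*$}$$

**Step 1: $(*)$ implies $I=J$.** Since $F$ is invertible, $u(hF)$ is a nonzero polynomial over $K$ in the entries of $h$. As $C$ is infinite, it is nonzero at some $h\in\mathrm{GL}_n$. Replacing $u(X)$ by $u(hX)$, we may assume that $u(F)\neq0$. The proof of (b) then applies word for word with this $u$.

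**Step 2: $(*)$ holds if and only if $G$ is closed in $M_n(C)$.** Assume $(*)$. After a left translation and a scaling, $u(1)=1$. Then $u=1$ on $G$, and hence on its closure in $M_n(C)$. That closure therefore lies in $\mathrm{GL}_n$, so it equals $G$.

Conversely, let $G$ be closed in $M_n(C)$. Since $D$ has no zero on $G$, the Nullstellensatz gives a multiple $v\in C[X]$ of $D$ that equals $1$ on $G$. The $G$-translates of $v$ span a finite-dimensional module whose elements are multiples of $D$ and are constant on $G$. Evaluation at $1$ is a nonzero invariant linear form on this module. A $G$-stable complement to its kernel is spanned by a nonzero invariant. This proves $(*)$.

**Step 3: if $G=\mathrm{GL}_n$, then $I=J$.** Here $R^G=k$, so $I^G=0$. Lemma 2 gives $I=0$, and hence $J=0$.

**Step 4: if $I=J$ and $(*)$ fails, then $G=\mathrm{GL}_n$.** For $f\in B$, let $\nabla_if$ be the column vector $(\partial f/\partial X_{i1},\dots,\partial f/\partial X_{in})^{\mathsf T}$. Differentiating $f(X)=f(Xg)$ gives

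$$(\nabla_if)(Xg)=g^{-1}(\nabla_if)(X)\qquad(g\in G).\tag{3}$$

Let $U\subseteq C^n$ be the span of all the vectors $(\nabla_if)(1)$ with $f\in B$ and $1\le i\le n$.

For $h\in\mathrm{GL}_n$, the gradients of $f(hX)$ at $1$ are the vectors $\sum_a h_{ai}(\nabla_af)(h)$. Hence $(\nabla_af)(h)\in U$ for all invertible $h$, and by density for all $h\in M_n(C)$. By (3), $U$ is $G$-stable.

Suppose that $U=C^n$. Then some $n$ gradients have a determinant $p\in C[X]$ with $p(1)\ne0$. By (3), $Dp$ is invariant, so $(*)$ holds, contrary to assumption. Thus $U\ne C^n$.

Let $h\in\mathrm{GL}_n$ fix $U$ pointwise. For $f\in B$ and a matrix $x\in M_n(C)$ with rows $x_i$,

$$\frac{d}{dt}f\bigl(x+tx(h-1)\bigr)=\sum_i x_i\,(h-1)\,(\nabla_if)\bigl(x+tx(h-1)\bigr)=0.$$

So $f(xh)=f(x)$, and $h$ fixes the generators of $J=I$. Therefore $G$ contains every $h\in\mathrm{GL}_n$ that fixes $U$ pointwise.

Choose a $G$-stable complement $U'\neq0$ to $U$. If $U\ne0$, there is a nonzero linear map $\tau:U'\to U$. The shear $a+b\mapsto a+b+\tau(b)$, for $a\in U$ and $b\in U'$, then lies in $G$ but does not preserve $U'$. This is a contradiction. So $U=0$, and $G=\mathrm{GL}_n$.

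Steps 1–4 prove (c). ∎

For example, $I=J$ when $G=\{\operatorname{diag}(t,t^{-2})\}$. This group is closed in $M_2(C)$, although its determinant group is infinite.

## 4. The scalar form for finite groups

In this section $G\subseteq\mathrm{GL}_n$ is finite and acts on a row of variables $T=(T_1,\dots,T_n)$ by $T\mapsto Tg$. Write $C[T]^G=C[\phi_1,\dots,\phi_r]$.

**Theorem 3.** *Let $y\in\bar k^{\,n}$ be a row with $C$-linearly independent entries, and suppose that every $\phi_i(y)$ lies in $k$. Then the ideal $J_0=\bigl(\phi_1-\phi_1(y),\dots,\phi_r-\phi_r(y)\bigr)$ of $k[T]$ equals*

$$\{P\in k[T]: P(yg)=0\text{ for all }g\in G\}.$$

*In particular, if $y$ is a basis of solutions of an operator over $k$ with Galois group $G$, then $J_0$ is the kernel of $P\mapsto P(y)$.*

The last assertion is [PST, Corollary 4.2].

*Proof.* Clearly $J_0$ vanishes on $yG$. As in (2), every $Q\in k[T]^G$ satisfies $Q\equiv Q(y)\pmod{J_0}$.

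The space $C^n$ is not a finite union of proper subspaces, so there is a column $c\in C^n$ for which the vectors $gc$, $g\in G$, are distinct. Put $\ell_g=Tgc$. The values $\ell_g(y)$ are distinct, because the entries of $y$ are linearly independent over $C$.

Let $P$ vanish on $yG$. Each polynomial $S_j=\sum_gP(Tg)\,\ell_g^{\,j}$ is invariant and vanishes at $y$, so it lies in $J_0$. Write $\prod_{g\ne1}(t-\ell_g)=\sum_jb_jt^j$ with $b_j\in C[T]$. Then

$$P\cdot\prod_{g\ne1}(\ell_1-\ell_g)=\sum_jb_jS_j\in J_0.$$

The factor multiplying $P$ divides the invariant $\Delta=\prod_{g\ne h}(\ell_g-\ell_h)$, so $P\Delta\in J_0$. Since $\Delta\equiv\Delta(y)\in k^*$, we get $P\in J_0$.

If $G$ is the Galois group, the points $yg$ are the conjugates of $y$ over $k$. So $P(y)=0$ implies $P(yg)=0$ for all $g\in G$. ∎

This also settles when an evaluation comes from an operator, which is the problem addressed by [PST, Procedure 4.3]. Let $W$ denote the Wronskian. For a row $y\in\bar k^{\,n}$ with $C$-linearly independent entries,

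$$L_y(w)=W(y_1,\dots,y_n,w)/W(y)$$

is the unique monic operator of order $n$ annihilating all the $y_i$. Its coefficient of $\partial^{n-1}$ is $-W(y)'/W(y)$, and $L_{yg}=L_y$ for $g\in\mathrm{GL}_n$.

**Corollary 4.** *Let $\eta:C[T]^G\to k$ be a $C$-algebra homomorphism. The points $y\in\bar k^{\,n}$ with $\phi_i(y)=\eta(\phi_i)$ for all $i$ form one $G$-orbit. Such a point is a basis of solutions of a monic operator over $k$ if and only if its entries are $C$-linearly independent. In that case the operator is $L_y$ and depends only on $\eta$. Its Galois group is a subgroup of $G$, and equals $G$ exactly when $J_0$ is maximal.*

*Proof.* The ring $C[T]$ is integral over $C[T]^G$, so $\eta$ extends to a homomorphism $C[T]\to\bar k$. This gives a point $y$.

If $\tilde y$ is another such point, then $\prod_g(t-\tilde ygc)=\prod_g(t-ygc)$ for every $c\in C^n$, because the coefficients are values of invariants. So the finitely many subspaces $\{c:\tilde yc=ygc\}$ cover $C^n$. One of them is all of $C^n$, which means that $\tilde y=yg$ for some $g\in G$.

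In particular, $\operatorname{Gal}(\bar k/k)$ maps $y$ into $yG$. If the entries of $y$ are independent, then $L_y$ is therefore Galois invariant, so it has coefficients in $k$. Its Galois group lies in $G$. It equals $G$ exactly when $yG$ is a single Galois orbit. By Theorem 3, this happens exactly when $J_0$ is maximal. ∎

## 5. Standard operators

The following statement contains [PST, Corollary 3.3 and Proposition 3.7]. It generalizes Klein's pullback theorem, as do earlier results of Berkenbosch [Be] and Sanabria [S2].

The construction in [PST] uses a minimal lift of the group, Hilbert's Theorem 90, and an irreducibility argument. The classical normalization $W=1$ makes all three unnecessary. For $n=2$ this normalization appears in [PST, Remarks 3.10].

Let $n\ge2$. The *Fano curve* of an operator with a basis $y$ of algebraic solutions is the Zariski closure over $C$ of the point $[y]$ in $\mathbb P^{n-1}$.

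**Proposition 5.**

*(i) Let $\Gamma\subset\mathrm{PGL}_n(C)$ be finite. Let $Z\subseteq\mathbb P^{n-1}$ be an irreducible $\Gamma$-stable curve, contained in no hyperplane, with $C(Z)^\Gamma=C(z)$. Embed $C(Z)$ in $\overline{C(z)}$ over $C(z)$, and let $x\in C(Z)^n$ be homogeneous coordinates of the generic point of $Z$. Then there is a unique operator*

$$L_{st}=\partial_z^n+0\cdot\partial_z^{n-1}+\cdots$$

*over $C(z)$ with a basis of algebraic solutions proportional to $x$. Its Fano curve is $Z$. Its Galois group lies in $\mathrm{SL}_n$ and has projective image $\Gamma$.*

*(ii) Let $L$ be a monic operator of order $n$ over $C(s)$ whose solutions are all algebraic. Its projective Galois group and its Fano curve satisfy the hypotheses of (i), with $z\in C(s)$. Moreover, $L$ is a weak pullback of $L_{st}$. That is, with $z'=dz/ds$, it is obtained from $(z')^nL_{st}$ by substituting $\partial_z\mapsto(z')^{-1}(\partial_s+b)$ for some $b\in C(s)$.*

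The hyperplane condition is automatic when $\Gamma$ is irreducible, as it is in [PST].

*Proof.* We use the identity $W(\lambda\,xg)=\lambda^n\det(g)\,W(x)$, valid for a function $\lambda$ and a constant matrix $g$.

(i) Since $Z$ lies in no hyperplane, $W(x)\ne0$. Put $y=W(x)^{-1/n}x$, so that $W(y)=1$.

The group $\Gamma$ acts faithfully on $Z$, since an irreducible curve fixed pointwise by a projective transformation lies in a single eigenspace. Hence $C(Z)/C(z)$ is Galois with group $\Gamma$. So each $\sigma\in\operatorname{Gal}(\overline{C(z)}/C(z))$ satisfies $\sigma(y)=\lambda\,yg$, where $\lambda\in\overline{C(z)}^{\,*}$ and $g\in\mathrm{SL}_n$ lifts an element of $\Gamma$. Every element of $\Gamma$ occurs in this way.

Taking Wronskians gives $\lambda^n=1$, so $\lambda g\in\mathrm{SL}_n(C)$. Thus $L_{st}=L_y$ has coefficients in $C(z)$ and has the stated Galois group and Fano curve. Its second coefficient vanishes because $W(y)=1$.

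If another operator of the required form has the basis $\mu y$, then its Wronskian $\mu^n$ is constant. So $\mu\in C$, and the two operators are equal.

(ii) Let $v$ be a basis of solutions of $L$. Its entries are linearly independent over $C$ and algebraic over $C(s)$. So the closure $Z$ of $[v]$ is an irreducible curve contained in no hyperplane, and $C(Z)=C(v_2/v_1,\dots,v_n/v_1)$.

The absolute Galois group of $C(s)$ acts on this field through the projective Galois group $\Gamma$ of $L$. Hence $Z$ is $\Gamma$-stable and $C(Z)^\Gamma=C(Z)\cap C(s)$. By Lüroth's theorem this field is $C(z)$ for some nonconstant $z\in C(s)$.

Apply (i) inside $\overline{C(z)}=\overline{C(s)}$ with $x=v/v_1$. Then $v=\lambda y$ for some algebraic function $\lambda$. With $\partial_z=(z')^{-1}\partial_s$, the operator $M=(z')^nL_{st}$ is monic in $\partial_s$ and has coefficients in $C(s)$.

The monic operators $L$ and $\lambda\circ M\circ\lambda^{-1}$ have the same solutions, so they are equal. Conjugation by $\lambda$ replaces $\partial_s$ by $\partial_s+b$, where $b=-\lambda^{-1}\,d\lambda/ds$. The coefficients of $\partial_s^{n-1}$ in $L$ and $M$ differ by $nb$, so $b\in C(s)$. ∎
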